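\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Tridiagonal matrices and embeddings of controlled growth]
{Tridiagonal matrices and embeddings of algebras of locally subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{growth function, associative algebra, embedding, tridiagonal matrix}

\begin{abstract}
Alahmadi, Alsulami, Jain and Zelmanov proved that, for a countable dimensional
algebra $A$, the algebra $M_\infty(A)$ is a left ideal of a 2-generated algebra
whose growth is controlled by the local growth of $A$. We give a short
self-contained proof with the same bound. The two generators are a tridiagonal
matrix and a matrix unit, and the ideal turns out to be two-sided. We also obtain
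two generators and a two-sided ideal for semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Countable groups, countable dimensional algebras and countable semigroups all
admit embeddings into finitely generated objects of the same kind. These are
classical theorems of G.~Higman, B.~H.~Neumann and H.~Neumann \cite{HNN},
A.~I.~Malcev \cite{Mal} and T.~Evans \cite{Ev}. It is natural to ask how much
growth such an embedding has to add. For groups, L.~Bartholdi and A.~Erschler
\cite{BE} showed that the larger group can be chosen of subexponential growth
whenever all finitely generated subgroups of the given group have this property.
For algebras, J.~Bell, L.~Small and A.~Smoktunowicz \cite{BSS} bounded the
increase of the Gelfand--Kirillov dimension.

For an associative algebra $A$ over a field $F$, write $M_\infty(A)$ for the
algebra of matrices over $A$ that are indexed by a countably infinite set and
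have only finitely many nonzero entries. Following A.~Alahmadi, H.~Alsulami,
S.~K.~Jain and E.~Zelmanov \cite{AAJZ}, we call $A$ \emph{$M_\infty$-embeddable
in $B$ as a (left) ideal} if some (left) ideal of $B$ is isomorphic to
$M_\infty(A)$. The main theorem of \cite{AAJZ} provides such an embedding, as a
left ideal, into a 2-generated algebra with an explicit bound on the growth.

The proof in \cite{AAJZ} starts with a 4-generated subalgebra of a matrix wreath
product. It finds a spanning set for the words of given length by two inductions,
and then reduces the number of generators to two by a theorem of V.~Markov
\cite{Mar} on matrix algebras. The wreath product method is developed further in
\cite{AAJZ2} and \cite{GZ}.

In this note we
\begin{enumerate}
\item prove the main theorem of \cite{AAJZ} by writing down the two generators
directly, with no wreath product and no appeal to Markov's theorem or any other
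outside result;
\item replace the left ideal by a two-sided ideal, keeping the same bound;
\item read off the subexponential case and the case of finite Gelfand--Kirillov
dimension from the same inequality;
\item treat semigroups, again with two generators and a two-sided ideal.
\end{enumerate}

One step is taken over from earlier work: the generators of $A$ are spaced out so
that short words involve only a few of them. This device comes from
\cite[\S3]{BSS} and \cite[\S4]{AAJZ}. It was also observed in \cite[\S3]{AAJZ}
that a generating matrix with finitely many nonzero diagonals yields a two-sided
ideal, but the growth estimate there is for a matrix with an infinite row.

\section{Definitions and Main Results}

Algebras are associative and need not have an identity. For a finite dimensional
subspace $V$ of an algebra, let $V^n$ be the span of all nonempty products of at
most $n$ elements of $V$. The \emph{growth function} of the subalgebra generated
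by $V$ is $g(V,n)=\dim_F V^n$.

For functions on $\bbn=\{1,2,\dots\}$, we write $g\preceq f$ if there is
$C\in\bbn$ with $g(n)\le Cf(Cn)$ for all $n$. We say that $g$ is \emph{weakly
bounded} by $f$ if $g(n)\preceq f(n)n^\alpha$ for every $\alpha>0$. For a growth
function $g$, neither property depends on the generating subspace. The growth of
$A$ is \emph{locally weakly bounded} by $f$ if $g(V,n)$ is weakly bounded by $f$
for every finite dimensional subspace $V\subseteq A$.

A positive function $h$ is \emph{superlinear} if $h(n)/n\to\infty$. If $h(n)$ is
not an integer, it is rounded up in the expression $f(h(n))$.

Our main result is \cite[Theorem~1]{AAJZ}, with ``left ideal'' strengthened to
``two-sided ideal''.

\begin{theorem}\label{T1}
Suppose that $f:\bbn\to[1,\infty)$ is nondecreasing, that $h$ is superlinear, and
that $A$ is a countable dimensional algebra with growth locally weakly bounded by
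$f$. Then $M_\infty(A)$ is a two-sided ideal of a 2-generated algebra with growth
weakly bounded by $f(h(n))n^2$.
\end{theorem}

A function $g$ is \emph{subexponential} if $g(n)e^{-\alpha n}\to0$ for every
$\alpha>0$. An algebra has \emph{locally subexponential growth} if all of its
functions $g(V,n)$ are subexponential. It has \emph{Gelfand--Kirillov dimension at
most $d$} if its growth is locally weakly bounded by $n^d$. The next two
statements strengthen \cite[Theorems~2 and~3]{AAJZ} in the same way.

\begin{theorem}\label{T2}
If $A$ is countable dimensional and has locally subexponential growth, then
$M_\infty(A)$ is a two-sided ideal of a 2-generated algebra of subexponential
growth.
\end{theorem}

\begin{theorem}\label{T3}
If $A$ is countable dimensional and has Gelfand--Kirillov dimension at most $d$,
then $M_\infty(A)$ is a two-sided ideal of a 2-generated algebra of
Gelfand--Kirillov dimension at most $d+2$.
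\end{theorem}

For a semigroup $P$, growth is defined by counting elements instead of taking
dimensions. Let $M_\infty(P)$ be the semigroup that consists of the zero matrix
and the $\bbz\times\bbz$ matrices with a single nonzero entry, this entry lying in
$P$. The semigroup theorems of \cite{AAJZ} give a left ideal of a finitely
generated semigroup. We prove the following.

\begin{theorem}\label{T4}
Theorems \ref{T1}, \ref{T2} and \ref{T3} remain true with a countable semigroup
$P$ in place of $A$ and a 2-generated semigroup in place of the 2-generated
algebra.
\end{theorem}

\section{Tridiagonal Matrices}

Let $R=F\cdot1\oplus A$ be the algebra obtained by adjoining a new identity to
$A$. The $\bbn\times\bbn$ matrices over $R$ with finitely many nonzero entries in
each row and in each column form an algebra. Since $A$ is an ideal of $R$, this
algebra contains $M_\infty(A)$ as a two-sided ideal. We denote the matrix units by
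$e_{ij}$.

Given a sequence $c=(a_1,a_2,\dots)$ of elements that generate $A$, put
\[
x=\begin{pmatrix}
a_1&1&&\\
1&a_2&1&\\
&1&a_3&\ddots\\
&&\ddots&\ddots
\end{pmatrix},
\qquad V=\spn_F(x,e_{11}).
\]
Let $B(c)$ be the subalgebra generated by $x$ and $e_{11}$.

Our first lemma rests on a familiar property of Jacobi matrices, known from the
three-term recurrence for orthogonal polynomials: each basis vector can be
recovered from the preceding ones.

\begin{lemma}\label{L1}
$M_\infty(A)$ is a two-sided ideal of $B(c)$.
\end{lemma}

\begin{proof}
We only need to show that $M_\infty(A)\subseteq B(c)$. Suppose that $B(c)$
contains $e_{ij}$ for all $i,j\le n$, as it does for $n=1$. Then it contains
$p=e_{11}+\dots+e_{nn}$, and hence also
\[
xe_{nn}-pxe_{nn}=e_{n+1,n},\qquad e_{nn}x-e_{nn}xp=e_{n,n+1}.
\]
Taking products, we get $e_{ij}$ for all $i,j\le n+1$. Thus $B(c)$ contains all
matrix units. It therefore contains the elements $e_{1n}xe_{n1}=a_ne_{11}$, which
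generate $Ae_{11}$, and so it contains $e_{i1}(Ae_{11})e_{1j}=Ae_{ij}$ for all
$i,j$.
\end{proof}

Put $U_n=\spn_F(a_1,\dots,a_n)$.

\begin{lemma}\label{L2}
$g(V,n)\le n+n^2\bigl(1+g(U_n,n)\bigr)$.
\end{lemma}

\begin{proof}
Consider a word $y_1\cdots y_m$ in $x$ and $e_{11}$, where $1\le m\le n$. Apart
from the $n$ words $x,\dots,x^n$, it has a letter $y_s=e_{11}$. Its $(i,j)$ entry
is the sum of the products
\[
(y_1)_{i_0i_1}(y_2)_{i_1i_2}\cdots(y_m)_{i_{m-1}i_m},\qquad i_0=i,\quad i_m=j.
\]
In a nonzero product, consecutive indices differ by at most $1$, and
$i_{s-1}=i_s=1$. Hence no index exceeds $n$. In particular $i,j\le n$, and each
factor is one of $1,a_1,\dots,a_n$. So the word vanishes outside the upper left
$n\times n$ block, and its entries lie in $F\cdot1+(U_n)^n$. Such matrices form a
space of dimension $n^2(1+g(U_n,n))$.
\end{proof}

\section{Growth of the Algebras $B(c)$}

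It remains to choose the sequence $c$. Let $b_1,b_2,\dots$ span $A$, with
repetitions allowed, and put
\[
V_k=\spn_F(b_1,\dots,b_k),\qquad w_k(n)=1+g(V_k,n).
\]
Given positive integers $n_1<n_2<\cdots$, set $a_{n_k}=b_k$ and let all other
$a_i$ be $0$. For $n_k\le n<n_{k+1}$ we have $U_n=V_k$, so Lemma~\ref{L2} gives
\begin{equation}\label{E1}
g(V,n)\le 2n^2w_k(n)\qquad(n_k\le n<n_{k+1}).
\end{equation}
By Lemma~\ref{L1}, $M_\infty(A)$ is a two-sided ideal of the 2-generated algebra
$B(c)$, whatever the numbers $n_k$ are.

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $k$. By hypothesis there is a constant $C$, depending on $k$, such that
$g(V_k,n)\le Cf(Cn)(Cn)^{1/(2k)}$ for all $n$. For large $n$ we have $Cn\le h(n)$
and $1+C^2\le n^{1/(2k)}$. Hence we can choose $n_1<n_2<\cdots$ so that
\[
w_k(n)\le f(h(n))\,n^{1/k}\qquad\text{for all } n\ge n_k.
\]
Let $\alpha>0$. The index $k$ in \eqref{E1} tends to infinity with $n$, so there
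is an integer $N\ge2$ such that
\[
g(V,n)\le 2f(h(n))\,n^{2+\alpha}\qquad\text{for all } n\ge N.
\]
Thus $g(V,n)\le g(V,Nn)\le Nf(h(Nn))(Nn)^{2+\alpha}$ for every $n\ge1$. This says
that $g(V,n)\preceq f(h(n))n^{2+\alpha}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose the $n_k$ so that $w_k(n)\le e^{n/k}$ for $n\ge n_k$. By \eqref{E1}, for
every $\alpha>0$ we have $g(V,n)\le2n^2e^{\alpha n}$ once $n$ is large. Hence
$g(V,n)$ is subexponential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose the $n_k$ so that $w_k(n)\le n^{d+1/k}$ for $n\ge n_k$. By \eqref{E1}, for
every $\alpha>0$ we have $g(V,n)\le2n^{d+2+\alpha}$ once $n$ is large.
\end{proof}

We finish with semigroups. Subtraction is no longer available, so we use another
pair of matrices, whose entries are placed at positions with distinct sums. Sparse
supports of this kind go back to the two-generator embedding of groups by
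B.~H.~Neumann and H.~Neumann \cite{NN}; compare \cite{Hig} for finite semigroups.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $A=F[P]$ be the semigroup algebra, and let $b_1,b_2,\dots$ list the elements
of $P$. Then $w_k(n)$ is the number of distinct products of at most $n$ of the
elements $b_1,\dots,b_k$, the empty product $1\in R$ included. Choose the $n_k$ as
in the proof of Theorem \ref{T1}, \ref{T2} or \ref{T3}, and take them all even.
Set $a_{n_k}=b_k$, and this time let all other $a_i$ be $1$. Let $S$ be the
semigroup generated by the $\bbz\times\bbz$ matrices
\[
t=\sum_{i\in\bbz}e_{i+1,i},\qquad
y=\sum_{q\ge1}a_q\,e_{-2\cdot4^q,\,4^q}.
\]
The number $4^q+2\cdot4^r$ determines $q$ and $r$ through its binary expansion.
Hence, for $m\ge0$,
\[
yt^my=\begin{cases}
a_qa_r\,e_{-2\cdot4^q,\,4^r}&\text{if } m=4^q+2\cdot4^r,\ \ q,r\ge1,\\
0&\text{if $m$ is not of this form.}
\end{cases}
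\]

Given $i,j\in\bbz$, take an odd $q$ with $4^q>|i|+|j|$. Since $a_q=1$, we have
\[
e_{ij}=t^{\,i+2\cdot4^q}\bigl(yt^{3\cdot4^q}y\bigr)t^{\,4^q-j}\in S.
\]
So $S$ contains $e_{i,-2\cdot4^r}\,y\,e_{4^r,j}=a_re_{ij}$ for all $r,i,j$, as
well as $y^2=0$. Thus $M_\infty(P)\subseteq S$. It is a two-sided ideal, because
$t$ and $y$ have at most one nonzero entry in each row and column, and these
entries lie in $P\cup\{1\}$.

Now let $n_k\le n<n_{k+1}$. At most $n+n^2$ words of length at most $n$ contain
$y$ fewer than two times. Any other word of length at most $n$ has the form
$t^iyt^{m_1}y\cdots t^{m_{s-1}}yt^j$ with $s\ge2$. Expanding each $y$, we see that
this word is either $0$ or
\[
a_{q_1}\cdots a_{q_s}\,e_{i-2\cdot4^{q_1},\;4^{q_s}-j},
\]
where $q_1,\dots,q_s$ are uniquely determined by the equations
$m_l=4^{q_l}+2\cdot4^{q_{l+1}}$, $1\le l<s$. These equations give
$q_l\le4^{q_l}\le n$ for all $l\le s$. So the coefficient takes at most $w_k(n)$
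values, the row index lies in $[-2n,n]$, and the column index lies in $[-n,n]$.
The words of length at most $n$ therefore represent at most
\[
n+n^2+1+(3n+1)(2n+1)w_k(n)\le15n^2w_k(n)
\]
elements of $S$. This is \eqref{E1} with $15$ in place of $2$, and the three
growth bounds follow as before.
\end{proof}

\end{document}
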